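\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Unsplittable Flows on Surfaces with Terminals on Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extra capacity needed to route every demand of a feasible multicommodity flow on a single path. Schrijver, Seymour and Winkler showed that on a cycle it is enough to add $\mathcal{O}(D)$ to each edge, where $D$ is the largest demand, and this was recently extended to outerplanar graphs. We prove such a bound on every fixed surface, for arbitrary demands between a bounded number of faces. If the Euler genus is $g$ and the terminals lie on $\gamma$ faces, then adding $\mathcal{O}((g+1)^6\gamma^2)\cdot D$ to each edge suffices. There is no multiplicative loss and no dependence on the size of the graph, although the cut-condition does not characterize feasibility for these instances.
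\end{abstract}

\section{Introduction}
A multicommodity flow is \textbf{unsplittable} if each demand is sent along one path. A network that can carry its demands fractionally may be unable to carry them unsplittably, and a basic question is how much capacity has to be added. The natural unit is the largest demand $D$. On $n$-vertex graphs, randomized rounding~\cite{RT} loses a constant factor and an additive $\mathcal{O}(D\log n/\log\log n)$. In general graphs, some dependence on $n$ is unavoidable~\cite{ACGKTZ}.

A purely additive error of $\mathcal{O}(D)$ is known in only a few settings. Dinitz, Garg and Goemans~\cite{DGG} obtained error $D$ when all demands share a source. Schrijver, Seymour and Winkler~\cite{SSW} obtained $3D/2$ on a cycle, which is the ring loading problem. For outerplanar graphs, Alem\'an-Espinosa and Kumar~\cite{AK} proved a bound of $3.6D$, and Alem\'an Espinosa and Schlomberg~\cite{AS} lowered it to $2D$. Alem\'an Espinosa, Kumar, Poremba and Shepherd~\cite{AKPS} obtained $2D$ when the supply and demand edges together form a planar graph. Poremba and Shepherd~\cite{PS} obtained $6D$ for a class that combines such instances with planar single-source instances.

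In all of these undirected settings the cut-condition characterizes feasibility. Less is known when it does not. For series-parallel graphs, for instance, the bound in~\cite{AKPS} doubles the capacities before adding $\mathcal{O}(D)$. That paper asks whether a class of instances with flow-cut gap $\beta$ has unsplittable flows within capacities $\mathcal{O}(\beta)\,c+\mathcal{O}(D)$ whenever the capacities $c$ satisfy the cut-condition (see also the discussion in~\cite{AS}).

We settle this question for graphs on any fixed surface with terminals on a fixed number of faces. In fact the rounding is purely additive (Theorem~\ref{thm:main}). A demand may join two different faces, and the rest of the graph is unrestricted. Already for two faces in the plane the cut-condition is not sufficient: the standard counterexample~\cite{OS} has supply graph $K_{2,3}$, whose vertices are covered by two faces.

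\section{Definitions and Preliminaries}
An instance consists of a loopless undirected graph $G=(V,E)$, capacities $c:E\to\mathbb{R}_{\geq 0}$ and demands $(s_i,t_i,d_i)$ with $s_i\neq t_i$ and $0<d_i\leq D$. The vertices $s_i,t_i$ are the \textbf{terminals}. The instance is \textbf{feasible} if there are $s_i$--$t_i$ flows of value $d_i$ that together put load at most $c(e)$ on each edge $e$. An unsplittable flow chooses one $s_i$--$t_i$ path for each $i$. Its load on $e$ is the sum of $d_i$ over the paths containing $e$. It is enough to choose walks, since shortening them to paths increases no load.

We assume that all data are rational. The general case follows by rounding demands down, rounding capacities up and passing to a limit, because there are only finitely many choices of paths.

The \textbf{cut-condition} requires that, for every $X\subseteq V$, the capacity of the edges leaving $X$ is at least the total demand with exactly one terminal in $X$. A class has \textbf{flow-cut gap} at most $\beta$ if the cut-condition for $c$ implies feasibility for $\beta c$. A nonempty proper subset $X$ is \textbf{central} if both $X$ and $V\setminus X$ induce connected subgraphs. In a connected graph, the cut-condition holds as soon as it holds for the central sets~\cite{SchBook}.

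\begin{theorem}[Okamura--Seymour~\cite{OS}]\label{thm:OS}
An instance on a plane graph with all terminals on one face is feasible if and only if it satisfies the cut-condition.
\end{theorem}

\subsection{Surfaces and Arcs}
Surfaces are connected and need not be orientable. A closed surface of Euler genus $g$ has Euler characteristic $2-g$. We do not require the faces of an embedded graph to be discs.

On a punctured surface, an arc runs from a puncture to a puncture, possibly the same one. It is \textbf{essential} if it cannot be homotoped into a puncture.

\begin{theorem}[Przytycki~\cite{Prz}]\label{thm:Prz}
On a punctured orientable surface of Euler characteristic $\chi<0$, a family of essential simple unoriented arcs that are pairwise non-homotopic and pairwise intersect at most once has at most $2|\chi|(|\chi|+1)$ members.
\end{theorem}

\subsection{The Universal Cover}
Let $\Sigma$ be a compact surface with nonempty boundary, and let $\widetilde\Sigma$ be its universal cover. We use three standard facts. The lifts of a simple arc are pairwise disjoint, and the deck transformations permute them freely and transitively. Every compact subset of $\widetilde\Sigma$ lies in a closed disc $\Delta\subseteq\widetilde\Sigma$, and $\Delta\cap\partial\widetilde\Sigma\subseteq\partial\Delta$. Finally, two arcs in $\Delta$ whose ends alternate around $\partial\Delta$ must intersect.

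\section{Our Contribution}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be embedded in a closed surface of Euler genus $g$, and suppose that every terminal lies on one of $\gamma$ faces. If the instance is feasible, then there is an unsplittable flow whose load on each edge $e$ is at most
\[
c(e)+\mathcal{O}\big((g+1)^6\gamma^2\big)\cdot D .
\]
\end{theorem}

In particular, for fixed $g$ and $\gamma$, the cut-condition and a flow-cut gap of $\beta$ give an unsplittable flow within $\beta c+\mathcal{O}(D)$. The case $g=0$, $\gamma=1$ was posed as an open problem in~\cite{AK}. Some dependence on $g$ is necessary. By adding handles, any graph can be embedded with all its vertices on one face, and this includes the lower bound instances of~\cite{ACGKTZ}.

We now outline the proof. It suffices to treat the demands between one pair of faces. In Section~\ref{sec:classes} we uncross the flow and lift it to the universal cover. The paths fall into boundedly many homotopy classes and use boundedly many lifts of each edge. Each class becomes an instance in a disc. The difficulty is that a demand may be divided among several classes, and moving it into one of them disturbs the cuts of all of them. The main observation is that the demands shared by two classes appear in the same order, or in opposite orders, on the two faces. In Section~\ref{sec:choose} we use this to move every demand into one class while disturbing each central cut by a bounded amount.

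Sections~\ref{sec:acyclic} and~\ref{sec:round} deal with the disc. We turn the flow into an acyclic plane network and advance the demands through it. At each node at most one demand is divided, and we reunite it along the boundary of a face. Section~\ref{sec:final} combines these steps.

Several ingredients come from earlier work. Uncrossing a flow in order to bound its number of homotopy classes was used by Huang, Mari, Mathieu and Vygen~\cite{HMMV}. Reducing a routing problem on a surface to the universal cover goes back to Schrijver~\cite{SchHom}. The greedy balancing in Section~\ref{sec:choose} is that of~\cite{SSW}. We orient the demands from a fixed boundary point as Wagner and Weihe~\cite{WW} do. We sort them by their sinks at each node as Nagamochi and Ibaraki~\cite{NI} do, and we move terminals along arcs as in~\cite{DGG}.

\section{Homotopy Classes of Flow Paths}\label{sec:classes}
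In this section and the next, the instance is feasible, every $s_i$ lies on a face $A$, and every $t_i$ lies on a face $B$. We allow $A=B$.

Remove a small open disc from each of these faces, only one if $A=B$, and call the resulting surface $\Sigma$. Give each demand its own two terminals on the boundaries of the holes, joined to the old terminals by pendant edges of capacity $d_i$. These edges can be drawn one at a time without crossings, since every region into which they cut a face still touches its hole. From now on $s_i,t_i$ denote the new terminals. Choose a closed arc $\sigma$ on the boundary of the hole in $A$ that contains all terminals of that hole in its interior. Choose $\tau$ in the same way for $B$, with $\tau=\sigma$ if $A=B$. We order the points along each of these arcs. If $A=B$, we name the terminals so that $s_i<t_i$.

Thicken $G$, so that each non-terminal vertex becomes a disc and each edge becomes a band. The pendant bands end in short disjoint intervals around the terminals. By rationality, there are a number $\delta>0$ and a feasible flow consisting of $d_i/\delta$ paths of value $\delta$ for each $i$. Draw these paths as curves in the thickened graph, with distinct ends. The curves run side by side in the bands and are in general position in the discs. We call them \textbf{strands}.

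\begin{lemma}\label{lem:uncross}
The strands can be chosen so that each is a simple arc that visits every vertex disc at most once, and any two intersect at most once.
\end{lemma}
\begin{proof}
Consider all such systems of curves with the given ends that traverse each band $e$ at most $c(e)/\delta$ times. Choose one with the fewest band traversals and, subject to this, the fewest crossings. A strand that visits a disc twice can be shortcut inside that disc, which saves traversals. A self-crossing can be removed by deleting a loop. If two strands cross at two points, exchange their portions between these points and separate the curves at both points. This preserves the ends and the traversals, and removes two crossings.
\end{proof}

Fix lifts $\widetilde\sigma,\widetilde\tau$ of $\sigma,\tau$ in $\widetilde\Sigma$, equal if $A=B$. Let $\widetilde s_i\in\widetilde\sigma$ and $\widetilde t_i\in\widetilde\tau$ be the lifts of the terminals. For a strand $P$, let $\widetilde P$ be its lift that starts on $\widetilde\sigma$. It ends on $\kappa\widetilde\tau$ for a unique deck transformation $\kappa$, which we call the \textbf{class} of $P$. Let $\Gamma$ be the finite subgraph of the lift of $G$ traversed by the curves $\widetilde P$. Set
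\[
M=16(g+3)^2 .
\]

\begin{lemma}\label{lem:few}
At most $M$ classes occur, and each edge of the original graph $G$ has at most $M$ lifts in $\Gamma$.
\end{lemma}
\begin{proof}
Take one strand from each class. Glue a once-punctured disc into each hole, which does not change the fundamental group. Contract $\sigma$ to a point $p$ and $\tau$ to a point $q$, where $p=q$ if $A=B$. The chosen strands become simple arcs from $p$ to $q$ whose interiors pairwise intersect at most once. No two are homotopic with fixed ends, since their classes differ.

Now puncture the surface at $p$ and $q$. Add further punctures away from the arcs until there are four in all, so that the Euler characteristic is $-(g+2)$. A homotopy of arcs in this surface gives a homotopy with fixed ends when $p$ and $q$ are restored. Hence at most one of our arcs is inessential, and each unoriented homotopy class contains at most two of them. If the surface is non-orientable, take one lift of each arc in the orientable double cover. Lifting preserves simplicity, essentiality, distinctness of homotopy classes and the bound on intersections. In either case Theorem~\ref{thm:Prz} applies with $|\chi|\leq 2g+4$. The number of arcs is therefore at most $4(2g+4)(2g+5)+1\leq M$.

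Next let $v$ be an original vertex. For each lift of $v$ in $\Gamma$, choose a strand $P$ such that $\widetilde P$ visits that lift, and stop $P$ when it reaches the disc of $v$. These strands are distinct, because a strand visits $v$ at most once. Contract $\sigma$ to $p$ and the disc of $v$ to $q$. The resulting arcs are pairwise non-homotopic with fixed ends, since their lifts end at different lifts of $v$. The same count shows that $v$ has at most $M$ lifts in $\Gamma$. Distinct lifts of an edge at $v$ are incident to distinct lifts of $v$, and the lemma follows.
\end{proof}

We call a set of demands \textbf{monotone} if, when it is listed by increasing $s_i$, the points $t_i$ are either increasing or decreasing.

\begin{lemma}\label{lem:monotone}
For any two classes $\kappa\neq\lambda$, the demands that have a strand in each of them form a monotone set.
\end{lemma}
\begin{proof}
Let $i\neq j$ be two such demands. Let $P$ be a strand of $i$ in class $\kappa$, and let $Q$ be a strand of $j$ in class $\lambda$. The following two statements cannot both hold:
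\begin{enumerate}
\item[(a)] $\widetilde P$ meets $\widetilde Q$;
\item[(b)] $\kappa^{-1}\widetilde P$ meets $\lambda^{-1}\widetilde Q$.
\end{enumerate}
Otherwise $\widetilde P$ would meet the two disjoint lifts $\widetilde Q$ and $\kappa\lambda^{-1}\widetilde Q$ of $Q$. As $P$ is simple, this gives two distinct points of $P\cap Q$, contrary to Lemma~\ref{lem:uncross}. Fix a disc in $\widetilde\Sigma$ that contains all the finitely many lifts considered in this proof.

Suppose first that $A\neq B$, or that neither class is the identity. Then $\widetilde\sigma$, $\kappa\widetilde\tau$ and $\lambda\widetilde\tau$ are disjoint intervals on the boundary of the disc. The curves in (a) start in the first interval and end in the second and third respectively. Their ends therefore alternate for one of the two orders of $s_i$ and $s_j$. So there is a sign $\varepsilon\in\{-1,1\}$, depending only on $\kappa$ and $\lambda$, such that (a) holds whenever $\varepsilon(s_i-s_j)>0$. The curves in (b) both end on $\widetilde\tau$, and they start on $\kappa^{-1}\widetilde\sigma$ and $\lambda^{-1}\widetilde\sigma$. These three intervals are also disjoint, so there is a sign $\varepsilon'$ such that (b) holds whenever $\varepsilon'(t_i-t_j)>0$. Thus $\varepsilon(s_i-s_j)>0$ implies $\varepsilon'(t_i-t_j)<0$, which is monotonicity.

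In the remaining case $A=B$, and we may assume that $\kappa$ is the identity. Both ends of $\widetilde P$ then lie on $\widetilde\sigma$. Suppose that $s_i<s_j<t_j<t_i$. Each of $\widetilde Q$ and $\lambda^{-1}\widetilde Q$ has one end on $\widetilde\sigma$ between the ends of $\widetilde P$, and its other end outside $\widetilde\sigma$. So both (a) and (b) hold, which is impossible. Hence $s_i<s_j$ implies $t_i<t_j$.
\end{proof}

\section{Choosing One Class for Each Demand}\label{sec:choose}
Let $m(i,\kappa)$ be $\delta$ times the number of strands of demand $i$ in class $\kappa$. For an edge $e$ of $\Gamma$, let $c_\kappa(e)$ be $\delta$ times the number of strands $P$ in class $\kappa$ for which $\widetilde P$ uses $e$. All lifted strands of demand $i$ lie in the component of $\Gamma$ containing $\widetilde s_i$. We say that $i$ \textbf{belongs} to this component.

\begin{lemma}\label{lem:choose}
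Let $\Gamma_0$ be a component of $\Gamma$. Each demand $i$ belonging to $\Gamma_0$ can be assigned a class $\kappa(i)$ with $m(i,\kappa(i))>0$ so that the following holds. For every class $\kappa$, the demands $(\widetilde s_i,\kappa\widetilde t_i,d_i)$ with $\kappa(i)=\kappa$ are feasible in $\Gamma_0$ with capacities $c_\kappa+\frac52MD$.
\end{lemma}
\begin{proof}
We consider only demands belonging to $\Gamma_0$. We modify the values $m(i,\kappa)$, keeping $\sum_\kappa m(i,\kappa)=d_i$ and never making a zero value positive.

Process each unordered pair of classes $\{\kappa,\lambda\}$ once. The demands whose current values $a_i=m(i,\kappa)$ and $b_i=m(i,\lambda)$ are both positive form a monotone set, by Lemma~\ref{lem:monotone}. Go through them by increasing $s_i$, and give the whole of $a_i+b_i$ to one of the two classes. This changes $m(i,\kappa)$ by some $\xi_i\in\{-a_i,b_i\}$ and changes $m(i,\lambda)$ by $-\xi_i$. We can keep every prefix sum of the $\xi_i$ in $[-D/2,D/2]$. Indeed, if $z$ lies in this interval, then so does $z-a_i$ or $z+b_i$, because $a_i+b_i\leq D$. After all pairs have been processed, each demand has exactly one positive value. This defines $\kappa(i)$.

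Fix a class $\kappa$, and regard $m(i,\kappa)$ as a demand between $\widetilde s_i$ and $\kappa\widetilde t_i$. Initially the lifted strands route these demands within $c_\kappa$, so the cut-condition holds. Let $X$ be a central set of $\Gamma_0$. The graph $\Gamma_0$ lies in a disc with all its terminals on the boundary. Since $X$ and its complement are connected, the terminals in $X$ are cyclically consecutive among the terminals of $\Gamma_0$.

Consider the step for a pair $\{\kappa,\lambda\}$. Along its list of demands, $\widetilde s_i$ moves monotonically on $\widetilde\sigma$ and $\kappa\widetilde t_i$ moves monotonically on $\kappa\widetilde\tau$. For each of the two, membership in $X$ changes at most twice. Let $\eta_i$ be $1$ if $X$ separates these two terminals and $0$ otherwise. Then $\eta_i$ changes at most four times along the list, and summation by parts gives
\[
\Big|\sum_i\eta_i\xi_i\Big|\leq(4+1)\cdot\frac D2 .
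\]
Fewer than $M$ steps involve $\kappa$, so the demand across $X$ grows by at most $\frac52MD$ in total. At least one edge leaves $X$. Hence the cut-condition holds for the capacities $c_\kappa+\frac52MD$, and Theorem~\ref{thm:OS} completes the proof.
\end{proof}

\section{An Acyclic Network for Instances in a Disc}\label{sec:acyclic}
We now consider a feasible instance on a plane graph $G$ with all terminals on the outer face. Adding pendant edges as before, we assume that $G$ is drawn in a disc with polygonal edges. The terminals are distinct, have degree one, and are the only points of $G$ on the boundary circle. Order them clockwise from a fixed point of the circle, and name them so that $s_i<t_i$.

Form a plane digraph $R$ as follows. Replace each non-terminal vertex $v$ by a small clockwise directed cycle, its \textbf{roundabout}. For each edge $e$ at $v$, taken in clockwise order, the roundabout has an exit node followed by an entry node. Replace $e=uv$ by two \textbf{edge arcs}, each going from the exit for $e$ at one end to the entry for $e$ at the other. These two arcs can be drawn side by side. For a pendant edge, keep only the arc that leaves $s_i$ or enters $t_i$. Walks from $s_i$ to $t_i$ with no other visit to a terminal lift to directed walks in $R$. Conversely, directed walks in $R$ project to $G$.

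A node with one incoming and two outgoing arcs is a \textbf{split}. Its outgoing arcs are called left and right, as seen on arrival. At an exit node of $R$, the left arc is the edge arc and the right arc continues along the roundabout.

For an oriented edge $e$, let $\omega(e)=\int_e y\,dx$. The sum of $\omega$ around a cycle is the enclosed area if the cycle is traversed clockwise, and minus this area otherwise. Choose weights $w_i>0$ with $w_i<w_j$ whenever $t_i>t_j$. Consider all families of $s_i$--$t_i$ flows $f_i$ of value $d_i$ in $R$ whose total on the edge arcs of each edge $e$ is at most $c(e)$. Choose a family that
\begin{enumerate}
\item minimizes the total flow on edge arcs;
\item subject to this, maximizes $\Phi=\sum_iw_i\sum_a\omega(a)f_i(a)$, where $a$ ranges over the edge arcs;
\item subject to both, minimizes the total flow on roundabouts.
\end{enumerate}
By the first criterion, the projection of each $f_i$ to $G$ has no directed cycle. By the third, the support of $f_i$ contains no complete roundabout. Hence the support of $f_i$ is acyclic. Each of its arcs lies on a directed $s_i$--$t_i$ path in the support, and this path projects to a path of $G$.

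\begin{claim}\label{clm:sorted}
If $f_i$ uses the left arc and $f_j$ uses the right arc of a split of $R$, then $t_i\leq t_j$.
\end{claim}
\begin{proof}
Let the split be the exit for $e$ at $v$, and suppose that $t_i>t_j$. Take paths of $f_i$ and $f_j$ through the two arcs, and let $P$ and $Q$ be their projections. In clockwise order at $v$, the edge $e$ lies strictly between the edges by which $Q$ enters and leaves. So $P$ leaves $v$ into the region on the left of $Q$. This region meets the circle in the interval $[s_j,t_j]$, which does not contain $t_i$. Therefore $P$ returns to $Q$, first at some vertex $z\neq v$.

The portions of $P$ and $Q$ between $v$ and $z$ form a cycle. It encloses an area $\alpha>0$ on the left of $Q$. Exchange these portions for a small amount $\epsilon$ of flow, reversing them if $z$ precedes $v$ on $Q$, and lift the two resulting walks to $R$. The total flow on each edge of $G$ is unchanged. The sum of $\omega$ along $Q$ increases by $\alpha$, and the sum along $P$ changes by $\pm\alpha$. So $\Phi$ increases by at least $\epsilon\alpha(w_j-w_i)>0$, a contradiction.
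\end{proof}

Let $N_0$ be the subgraph of $R$ formed by the arcs that carry flow.

\begin{lemma}\label{lem:acyclic}
$N_0$ is acyclic.
\end{lemma}
\begin{proof}
Suppose not, and let $Z$ be a directed cycle of $N_0$ enclosing the least area. An arc inside $Z$ would lie on a directed path between terminals. Part of that path, together with part of $Z$, would form a directed cycle of smaller area. So every arc leaving $Z$ goes to the outside.

Suppose that $Z$ is clockwise. Among the demands using an arc of $Z$, let $i$ have the largest $t_i$. Suppose that $f_i$ uses one arc of $Z$ but not the next. The node between them is then a split at which $f_i$ uses the left arc and $Z$ uses the right arc. Some $f_j$ uses this right arc, and $t_i\leq t_j$ by Claim~\ref{clm:sorted}. This forces $j=i$, a contradiction. Hence $f_i$ uses every arc of $Z$, although its support is acyclic. If $Z$ is counterclockwise, the same argument applies to the demand with the smallest $t_i$.
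\end{proof}

\section{Rounding in an Acyclic Network}\label{sec:round}
A \textbf{network} is an acyclic digraph drawn without crossings in a disc, with the following properties. It meets the boundary circle exactly in its sources and sinks, and these have degree one. Every other node has total degree two or three. In particular, every arc lies on a directed path from a source to a sink. The digraph $N_0$ is a network. We regard each node as an ancestor and a descendant of itself.

A network together with the circle is 2-connected, so every face in the disc is bounded by a cycle. A face is \textbf{interior} if it does not touch the circle. A \textbf{sink corner} of an interior face is a node entered by both of its arcs on that face. For a split $v$, let $F(v)$ be the face between its outgoing arcs. We call $v$ \textbf{tame} if one of the following holds:
\begin{enumerate}
\item[(T1)] the heads of the two outgoing arcs have no common descendant;
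\item[(T2)] $F(v)$ is bounded by a single arc $vu$ and another directed path from $v$ to $u$. We call that path the \textbf{long side}.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
Consider a network in which every split is tame, and directed flows of value $d_i\leq D$ from sources $s_i$ to distinct sinks $t_i$. Each demand can be sent on one directed path so that the load of every arc increases by at most $2D$.
\end{lemma}
\begin{proof}
Process the nodes other than sinks in topological order. We maintain, for each demand $i$, a fixed path from $s_i$ to an unprocessed node, its \emph{position}, and a flow of value $d_i$ from that position to $t_i$. Loads count both the fixed paths and the flows. When $v$ is processed, only demands positioned at $v$ have flow leaving $v$. If $v$ has one outgoing arc, we advance all of them along it.

Let $v$ be a split. Fix a directed path from a source to $v$, and rank the sinks clockwise starting from that source. This path meets no descendant of $v$ other than $v$. Hence, if two directed paths leave $v$ by the left and right arcs and reach sinks without meeting again, the sink of the left path has the smaller rank.

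Rearrange the flows of the demands at $v$, without changing any load, so as to minimize the sum over these demands of the rank of $t_i$ times the flow of $i$ on the left arc. Suppose that $i$ uses the left arc, $j$ uses the right arc, and $t_i$ has larger rank than $t_j$. Their flow paths must meet again. Exchanging a small amount of flow between $v$ and the meeting point preserves all loads and decreases the sum, a contradiction. It follows that at most one demand uses both arcs.

If such a demand exists, then its sink is a common descendant of the two heads, so (T2) holds. Move its flow from the arc $vu$ to the long side. This adds at most $D$ to each arc of the long side. Every demand at $v$ now uses only one outgoing arc, and we advance it along that arc.

Each face is charged in this way at most once, and each arc lies on two faces.
\end{proof}

To make every split tame, we need three facts about networks.

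\begin{lemma}\label{lem:topology}
The following hold in every network.
\begin{enumerate}
\item If $v$ is a split and $F(v)$ is not interior, then (T1) holds at $v$.
\item Two distinct sink corners of an interior face have no common descendant.
\item Suppose that a face is bounded by two directed paths with the same first node and the same last node. If $p$ and $q$ are nodes of degree two, one inside each of these paths, then $q$ is not a descendant of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following observation. Let $Z$ be a simple closed curve consisting of arcs and at most one chord through a face. If an arc lies inside $Z$, then its tail has an ancestor on $Z$ and its head has a descendant on $Z$. This holds because all sources and sinks are outside $Z$.

For the first part, suppose that (T1) fails. Two directed paths starting with the outgoing arcs of $v$, each stopped where they first meet, form a cycle $Z$. The face $F(v)$ and the arc entering $v$ are on opposite sides of $Z$. Every node of $Z$ is a descendant of $v$, so by acyclicity the entering arc cannot be inside. Hence $F(v)$ is inside $Z$ and is interior.

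For the second part, let $y$ and $z$ be the corners, named so that $y$ is not a descendant of $z$. If they have a common descendant, there are directed paths from $y$ and from $z$ that meet only in their last node. This node is not $y$. Close the union of the paths to a curve $Z$ by a chord through the face. The two arcs entering $y$ are on opposite sides of $Z$. The tail of the inner one has an ancestor on $Z$, and this ancestor is a descendant of $y$ or of $z$. The first possibility gives a directed cycle, and the second contradicts our naming.

For the third part, suppose that there is a directed path from $p$ to $q$. Close it to a curve $Z$ by a chord through the face. The chord divides the face into two parts on opposite sides of $Z$. One part borders the arc entering $p$, and the other borders the arc leaving $q$. So one of these arcs is inside $Z$. Every node of $Z$ is a descendant of $p$ and an ancestor of $q$, so either case gives a directed cycle.
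\end{proof}

\begin{lemma}\label{lem:tame}
Every network $N$ can be turned into a network in which all splits are tame, by subdividing its arcs and adding new arcs. Each new arc can be replaced by a walk in the underlying undirected graph of the subdivision of $N$, so that these walks traverse each of its edges at most four times in total.
\end{lemma}
\begin{proof}
Subdivide every arc $a$ of $N$ by three nodes $a^1,a^2,a^3$, in this order. Let $v$ be a split of $N$ such that $F(v)$ is interior. Follow the boundary of $F(v)$ from $v$ along the left arc for as long as the arcs point forward. This gives the \emph{left path}, ending at a sink corner $y$. Define the \emph{right path}, ending at a sink corner $z$, in the same way. Let $a$ and $b$ be the first and last arcs of $N$ on the right path, and let $e$ be the last arc of $N$ on the left path. Inside $F(v)$, add the arcs
\[
b^3\to e^3\qquad\text{and}\qquad e^2\to a^1 ,
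\]
in this order. Do this for every such split $v$.

Different splits with the same face have arc-disjoint left and right paths, so all new arcs can be drawn without crossings. Each subdivision node receives at most one new arc. Indeed, $a^1$ is used only when $a$ is the right arc of a split. The nodes $e^2,e^3$ and $b^3$ are used only by the face between the two arcs entering the head of $e$ or $b$, and within that face $e$ or $b$ lies on exactly one left or right path.

We check that each addition preserves acyclicity, so that Lemma~\ref{lem:topology} applies at every stage. When $b^3\to e^3$ is added, $y$ and $z$ are still sink corners of the face at $v$. If $y\neq z$, a directed path from $e^3$ to $b^3$ would make $z$ a descendant of $y$, contrary to part~2. If $y=z$, such a path is excluded by part~3. After this addition, the face at $v$ is bounded by two directed paths from $v$ to $e^3$. By part~3 there is no directed path from $a^1$ to $e^2$, so the second addition also creates no cycle.

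It remains to examine the splits of the final network.
\begin{itemize}
\item An original split whose face was not interior keeps that face. It satisfies (T1) by part~1.
\item A split $v$ treated above satisfies (T2). Its single arc is $v\to a^1$, and its long side is $v\to\cdots\to e^2\to a^1$.
\item The split $e^2$ satisfies (T2). Its single arc is $e^2\to e^3$, and its long side is $e^2\to a^1\to\cdots\to b^3\to e^3$.
\item If $y=z$, the split $b^3$ satisfies (T2), with single arc $b^3\to y$ and long side $b^3\to e^3\to y$. If $y\neq z$, then $y$ and $z$ are sink corners of $F(b^3)$. The only arc leaving $e^3$ goes to $y$, so (T1) holds by part~2.
\end{itemize}

Finally, replace each of the two arcs added for $v$ by a walk that goes back to $v$ along one of the two paths and then forward along the other. An arc of $N$ lies on two faces, and in each it belongs to the paths of at most one split. So at most four of these walks use any part of it.
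\end{proof}

\begin{theorem}\label{thm:disc}
A feasible instance on a plane graph with all terminals on the outer face has an unsplittable flow with load at most $c(e)+20D$ on each edge $e$.
\end{theorem}
\begin{proof}
Take the network $N_0$ and the flows $f_i$ of Section~\ref{sec:acyclic}, and let $f=\sum_if_i$. Apply Lemma~\ref{lem:tame}, putting no flow on the new arcs, and then apply Lemma~\ref{lem:sweep}. Each new arc has load at most $2D$, and each piece of an arc $a$ of $N_0$ has load at most $f(a)+2D$. Replace the new arcs by their walks. Each piece of $a$ now has load at most $f(a)+10D$.

Shorten the walks to paths in the underlying undirected graph. A path uses either all the pieces of an arc or none of them. Contracting the roundabouts gives walks in $G$. Each edge $e$ has at most two edge arcs, and their total flow under $f$ is at most $c(e)$. Its load is therefore at most $c(e)+20D$.
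\end{proof}

\section{Putting Everything Together}\label{sec:final}
\begin{theorem}\label{thm:two}
Let $G$ be embedded in a closed surface of Euler genus $g$, and let $M=16(g+3)^2$. Suppose that every demand joins a face $A$ to a face $B$, where possibly $A=B$. If the instance is feasible, then there is an unsplittable flow with load at most $c(e)+3M^3D$ on each edge $e$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:choose} to each component of $\Gamma$. For each component and each class $\kappa$, we obtain a feasible instance in a disc with its terminals on the boundary. By Theorem~\ref{thm:disc}, it has an unsplittable flow with loads at most $c_\kappa+(\frac52M+20)D$. Since $M\geq40$, this is at most $c_\kappa+3MD$.

Project all the paths to $G$ and discard the added pendant edges. Every demand receives a walk between its original terminals. For an edge $e$, the sum of $c_\kappa$ over all classes and all lifts of $e$ is the load of the strands on $e$, which is at most $c(e)$. By Lemma~\ref{lem:few}, there are at most $M$ classes and at most $M$ lifts of $e$ in $\Gamma$. The load on $e$ is therefore at most $c(e)+M^2\cdot3MD$.
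\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assign each terminal to one of the $\gamma$ faces that contains it, and group the demands by their unordered pair of faces. There are at most $\gamma(\gamma+1)/2$ groups. Fix a feasible flow, and give each group capacities equal to the loads that its own demands create. Apply Theorem~\ref{thm:two} to each group and take the union of the resulting paths. The load on $e$ is at most
\[
c(e)+\tfrac32\gamma(\gamma+1)M^3D=c(e)+\mathcal{O}\big((g+1)^6\gamma^2\big)\cdot D .\qedhere
\]
\end{proof}

\section{Conclusions}
We have shown that unsplittability costs only an additive $\mathcal{O}(D)$ on a fixed surface when the terminals lie on a fixed number of faces. We have not optimized the constants or the exponents. Our result is an existence theorem: Lemma~\ref{lem:uncross} may involve exponentially many strands, and we do not claim a polynomial running time.

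The dependence on the genus cannot be removed, but we do not know whether the dependence on $\gamma$ is needed. Removing it would give an additive $\mathcal{O}(D)$ bound for all planar instances. Our argument does not reach this case, and it does not settle the question of~\cite{AKPS} for general classes of instances.

\end{document}
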